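\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{\sc Remark}[section]
\newtheorem{example}{\sc Example}[section]
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pp}[1]{\langle #1\rangle}

\title{\large\textbf{On the metabelian pro-$p$ fundamental groups\\ of punctured lines over finite fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace*{-15mm}
\begin{abstract}
For a hyperbolic curve of genus zero over a finite field of characteristic $\ell\neq p$, we study the geometrically metabelian pro-$p$ fundamental group. We show that, for given $\ell$, this profinite group determines every cross-ratio of the cusps up to Frobenius conjugacy. It follows that the group determines the geometric curve if there are four cusps, if the cusps are rational over $\F_{\ell^f}$ with $f\le 4$, and for almost all curves with any given number of cusps. The proof expresses $p$-adic limits of discrete logarithms by $p$-adic logarithms of Gauss sums, and compares these limits by the Baker--Brumer theorem.
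\end{abstract}

%------------------------------------------------------------------------------
\section{Introduction}

Fix distinct prime numbers $p$ and $\ell$, and an algebraic closure $\F$ of $\F_\ell$. Let $X$ be a hyperbolic curve of genus zero over a finite field $k\subset\F$. Thus $X_\F\simeq\mathbb P^1_\F\setminus S$, where the set $S$ of cusps has $r\ge3$ elements. Let $\Omega$ be the maximal metabelian pro-$p$-extension of $\F(X)$ unramified outside $S$, and put
\[
\varPi(X)=\Gal(\Omega/k(X)),\qquad \varDelta(X)=\Gal(\Omega/\F(X)).
\]
The group $\varPi(X)$ is the geometrically metabelian pro-$p$ fundamental group of $X$. It is an extension of $\Gal(\F/k)$ by $\varDelta(X)$, and $\varDelta(X)$ depends only on $r$. In the spirit of Grothendieck's anabelian conjecture, one asks whether $\varPi(X)$ determines $X$.

In characteristic zero, Nakamura \cite{Nak90a} studied the metabelian version of the conjecture for the line minus four points, and Mochizuki \cite{Moc99} proved the pro-$p$ version over sub-$p$-adic fields. Over finite fields, the conjecture is a theorem of Tamagawa \cite{Tam97} for affine curves and of Mochizuki \cite{Moc07} for proper curves. It has been refined in two directions. Sa\"idi and Tamagawa \cite{ST09} \cite{ST18} replaced the geometric fundamental group by its pro-$\Sigma$ quotient for suitably large infinite sets $\Sigma$ of primes, and left open the case of a single prime. Yamaguchi \cite{Yam24} replaced the geometric tame fundamental group of an affine curve by its $m$-step solvable quotient, with $m=2$ or $3$, keeping all the primes.

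In this paper, we impose both restrictions at once. The difficulty is that Kummer theory at $p$ sees only the $p$-primary component of an element of $\F^\times$, which is usually far from determining the element. We recover the other component from an infinite sequence of $p$-primary ones.

Put $K=\F_\ell(\mu_{p^\infty})$. Let $X_1$ and $X_2$ be hyperbolic curves of genus zero over finite subfields $k_1$ and $k_2$ of $\F$, with sets of cusps $S_1$ and $S_2$, and let
\[
\alpha:\varPi(X_1)\longrightarrow\varPi(X_2)
\]
be an isomorphism of profinite groups. We allow $p=2$ or $\ell=2$, and we do not assume that $\alpha$ preserves Frobenius elements. We prove the following two theorems.

\begin{theorem}\label{cross}
The isomorphism $\alpha$ preserves the cuspidal inertia groups, and hence induces a bijection $S_1\to S_2$. The cross-ratio of any four cusps of $X_1$ is conjugate over $\F_\ell$ to the cross-ratio of their images.
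\end{theorem}

\begin{theorem}\label{curve}
Assume one of the following conditions.

{\em (i)} $|S_1|\le4$.

{\em (ii)} The cross-ratios of $S_1$ generate an extension of $K$ of degree at most $4$.

\noindent Then the bijection $S_1\to S_2$ is induced by an isomorphism of schemes $(X_1)_\F\simeq(X_2)_\F$. If moreover $k_1=k_2=k$ and $\alpha$ commutes with the projections to $\Gal(\F/k)$, then $X_1\simeq X_2$ as schemes.
\end{theorem}

\begin{remark}
One cannot replace ``metabelian'' by ``abelian'', since the geometrically abelian quotient is $\Z_p(1)^{r-1}\rtimes\Gal(\F/k)$ whenever the cusps are $k$-rational. One cannot ask for an $\F$-linear isomorphism either, since $X$ and its Frobenius twists have the same group.
\end{remark}

\begin{example}
Let $\ell$ be odd and $p=2$. A subset $S\subset\mathbb P^1(\F_\ell)$ with $|S|\ge3$ is determined up to $\mathrm{PGL}_2(\F_\ell)$ by the group $\varPi(\mathbb P^1_{\F_\ell}\setminus S)$.
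\end{example}

\begin{remark}
For arbitrary $X_1$, Theorem \ref{cross} leaves finitely many possibilities for $(X_2)_\F$. For each $r$, the conclusion of Theorem \ref{curve} holds for a proportion tending to $1$ of the curves with $r$ rational cusps over $\F_q$, as $q\to\infty$ (Proposition \ref{almost}). We do not prove it for every curve with $r\ge5$; see Example \ref{pentagon}.
\end{remark}

The arithmetic input is a relation between cyclotomic units and Gauss sums. Relations of this kind go back to Kummer, and were developed by Anderson \cite{And89}, Coleman \cite{Col89} and Ihara, Kaneko and Yukinari \cite{IKY87}. Brumer's theorem \cite{Bru67} was applied to the $p$-parts of cyclotomic units modulo $\ell$ by Itoh, Mizusawa and Ozaki \cite{IMO13} and by Itoh \cite{Ito14}, in order to compute the ranks of tamely ramified Iwasawa modules. For a use of $p$-adic logarithms in the anabelian geometry of number fields, see Shimizu \cite{Shi26}.

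Section 2 characterizes the inertia groups and derives Theorems \ref{cross} and \ref{curve} from a statement about $\F^\times$ (Theorem \ref{key}), which is proved in Section 3. Section 4 gives an application to multiplicative orders in finite fields. Section 5 bounds the number of curves which our results do not cover.

%------------------------------------------------------------------------------
\section{Preliminaries}

Put $\mathcal G=\Gal(\F/\F_\ell)$. We write $\kappa$ for the $p$-adic cyclotomic character of $\mathcal G$ and of $\varPi=\varPi(X)$. For $x\in\F^\times$, let $\pp{x}\in\mu_{p^\infty}$ be its $p$-primary component.

Let $\widetilde S$ be the set of places of $\Omega$ above $S$. For $P\in\widetilde S$, let $I_P\subset D_P\subset\varPi$ be the inertia and decomposition groups. Then $I_P=\Z_p(1)$ canonically, and $D_P$ has open image in $\Gal(\F/k)$. The group $\varDelta=\varDelta(X)$ is generated by inertia generators $\tau_1,\dots,\tau_r$ with $\tau_1\cdots\tau_r=1$, and it is the free metabelian pro-$p$ group on any $r-1$ of them (\cite{SGA1} XIII). Put $T=\varDelta^{\rm ab}$, and let $T_i\subset T$ be the image of the inertia groups above the $i$-th cusp. Thus $T$ is the quotient of $\Z_p(1)^S$ by the diagonal.

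For a closed subgroup $H$ with $[\varDelta,\varDelta]\subset H\subset\varDelta$, free differential calculus gives an injection of $\Z_p[[\varDelta/H]]$-modules
\begin{equation}\label{magnus}
H^{\rm ab}\hookrightarrow\Z_p[[\varDelta/H]]^{r-1}
\end{equation}
(cf.\ \cite{NSW} \S5.6). If $\tau_1\in H$, it sends $\tau_1$ to the first basis vector. The weight argument in the next proof is due to Nakamura \cite{Nak90b}; see also \cite{Yam24} for solvable quotients.

\begin{lemma}\label{inertia}
Let $\tau\in\varDelta$ have image $\overline\tau\in T\setminus pT$. Suppose that $\tau^{\Z_p}$ is normalized by some $\gamma\in\varPi$ such that $\kappa(\gamma)$ has infinite order. Then $\tau^{\Z_p}=I_P$ for a unique $P\in\widetilde S$.
\end{lemma}

\begin{proof}
Replacing $\gamma$ by a power, we assume that $\gamma$ fixes all cusps and that $\kappa(\gamma)\equiv1\pmod{p^2}$. Then $\gamma$ acts on $T$ as $\kappa(\gamma)$, and so $\gamma\tau\gamma^{-1}=\tau^{\kappa(\gamma)}$. Let $H_n\subset\varDelta$ be the inverse image of $A_n=\Z_p\overline\tau+p^nT$, and let $C_n\subset H_n^{\rm ab}$ be generated by the inertia groups of $H_n$. Then $H_n^{\rm ab}/C_n$ is the Tate module of the Jacobian of the corresponding covering curve.

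Take a model of this curve over a sufficiently large finite field $k'$. A power of $\gamma$ acts on the Tate module and on $\Z_p(1)$ as the $s$-th power of the Frobenius of $k'$, where $0\neq s\in\Z_p$. An eigenvalue $\beta$ of this Frobenius has complex absolute value $|k'|^{1/2}$, so that $\log_p\beta\neq\log_p|k'|$. Hence $\kappa(\gamma)$ is not an eigenvalue of $\gamma$ on the Tate module, and the class of $\tau$ lies in $C_n$.

It follows that $\overline\tau\in\sum_i(A_n\cap T_i)$ for all $n$. By compactness, $\overline\tau\in\sum_i(\Z_p\overline\tau\cap T_i)$. As $\Z_p\overline\tau$ and the $T_i$ are direct summands of rank one, we may assume that $\Z_p\overline\tau=T_1$. For $P$ above any other cusp, we have $I_P\cap H_n=I_P^{p^n}$. Therefore, for $n'\ge n$, the image of $C_{n'}$ in $C_n/p^{n'-n}C_n$ is generated by the conjugates of $\tau_1$. Let $n'$ and then $n$ tend to infinity. For $H=\bigcap_nH_n$, we obtain
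\[
\tau=\mu\cdot\tau_1\quad\text{in }H^{\rm ab}=\varprojlim H_n^{\rm ab}
\]
with some $\mu\in\Z_p[[T/T_1]]$, which is unique by (\ref{magnus}).

We regard $\mu$ as a $\Z_p$-valued measure on $T/T_1$. Its total mass $\nu$ is a unit. Write $\gamma\tau_1\gamma^{-1}=g\tau_1^{\kappa(\gamma)}g^{-1}$ with $g\in\varDelta$. Then $\mu$ is invariant under the map $B:h\mapsto\kappa(\gamma)h+\overline g$, which has at most one periodic point. Let $V$ be a coset of an open subgroup containing no periodic point, and let $B_1$ be a positive power of $B$ preserving $V$. The orbits of $B_1$ on the cosets of $p^N(T/T_1)$ in $V$ have $p$-power lengths. By compactness, the least of these lengths tends to infinity with $N$. Hence $\mu(V)=0$, and $\mu$ is $\nu$ times a Dirac measure.

After conjugating $\tau$, we thus have $\tau\equiv\tau_1^\nu$ modulo $[H,H]$. Since $H$ is generated by $\tau_1^\nu$ and the abelian normal subgroup $[\varDelta,\varDelta]$, every element of $[H,H]$ has the form $b\tau_1^\nu b^{-1}\tau_1^{-\nu}$ with $b\in[\varDelta,\varDelta]$. So $\tau$ is conjugate to $\tau_1^\nu$, and $P$ exists.

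The groups $T_i$ are distinct. For uniqueness, it therefore suffices to show that an element $g\in\varDelta$ normalizing $\tau_1^{\Z_p}$ belongs to $\tau_1^{\Z_p}$. Such an element commutes with $\tau_1$, and (\ref{magnus}) gives $g\in H$. By (\ref{magnus}) for $[\varDelta,\varDelta]$, no nontrivial element of $[\varDelta,\varDelta]$ commutes with $\tau_1$. Hence $g\in\tau_1^{\Z_p}$.
\end{proof}

In particular, $D_P$ is the normalizer of $I_P$ in $\varPi$. The closed commutator subgroup of $\varPi$ is open in $\varDelta$, and $\varPi/\varDelta\simeq\widehat\Z$. So $\varDelta$ is the inverse image of the torsion subgroup of $\varPi^{\rm ab}$, and $\alpha(\varDelta(X_1))=\varDelta(X_2)$.

By Lemma \ref{inertia}, there is a bijection $\widetilde S_1\to\widetilde S_2:P\mapsto P'$ such that $\alpha(I_P)=I_{P'}$ and $\alpha(D_P)=D_{P'}$. It is equivariant with respect to $\alpha$, and induces a bijection $S_1\to S_2:a\mapsto a'$. The action of $D_P$ on $I_P$ shows that $\kappa\circ\alpha=\kappa$ on $D_P$. The map $\alpha:I_P\to I_{P'}$ is multiplication by a unit which depends only on the cusp below $P$. Since $T=\Z_p(1)^S/\text{diagonal}$, this unit is the same for all cusps. We denote it by $u$.

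For $u\in\Z_p^\times$ and $x,y\in\F\setminus\{0,1\}$, we call $(x,y)$ a \emph{$u$-pair} if there are sequences $(x_n)$ and $(y_n)$ in $\F$ such that $x_0=x$, $y_0=y$, $x_{n+1}^p=x_n$, $y_{n+1}^p=y_n$, $\pp{x_1}\neq1$ and
\begin{equation}\label{pair}
\pp{y_n}=\pp{x_n}^u,\qquad\pp{1-y_n}=\pp{1-x_n}^u\qquad(n\ge0).
\end{equation}
Then $(y,x)$ is a $u^{-1}$-pair.

\begin{lemma}\label{kummer}
Let $t$ be a coordinate on $(X_1)_\F$ with the values $0,\infty,1,x$ at four cusps. Let $t'$ be the coordinate on $(X_2)_\F$ with the values $0,\infty,1,y$ at their images. Then $(x,y)$ is a $u$-pair.
\end{lemma}

\begin{proof}
Fix $P_1\in\widetilde S_1$ above $t=1$. Take the compatible $p^n$-th roots $t_n$ of $t$ and $t_n'$ of $t'$ such that $t_n(P_1)=t_n'(P_1')=1$. Put $\varDelta_n=\Gal(\Omega/\F(t_n))$, and let $(f,f')$ be $(t_n,t_n')$ or $(1-t_n,1-t_n')$. The field $\Omega$ contains compatible $p^j$-th roots $f_j$ of $f$. For $\gamma\in\varPi(X_1)$ fixing $f$, put
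\[
\chi_f(\gamma)=(\gamma f_j/f_j)_j\in\Z_p(1).
\]

On $I_P\cap\varDelta_n$, the map $\chi_f$ is multiplication by $\ord_Pf$, where $\ord_P$ is normalized on $\F(t)$. These subgroups generate $\varDelta_n^{\rm ab}$, because $\F(t_n)$ has genus zero. The case $f=t$ gives $\chi_{t'}\circ\alpha=u\chi_t$ on $\varDelta(X_1)$, so that $\alpha(\varDelta_n)$ is the subgroup corresponding to $\F(t_n')$. The zeros of $1-t_n$ form the $\varDelta_n$-orbit of $P_1$. Hence $\ord_Pf=\ord_{P'}f'$ for all $P$ and both choices of $f$, and therefore
\begin{equation}\label{chi}
\chi_{f'}\circ\alpha=u\chi_f\quad\text{on }\varDelta_n.
\end{equation}

Suppose that $f$ is a unit at $P,R\in\widetilde S_1$. Choose $\gamma_P\in D_P$ and $\gamma_R\in D_R$ with the same image $\sigma$ in $\Gal(\F/k_1)$, such that $\kappa(\sigma)\ne1$, both fix $t_n$, and their images under $\alpha$ fix $t_n'$. Put
\[
w_P=(\pp{f_j(P)})_j\in\varprojlim\mu_{p^\infty}=\Q_p(1),
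\]
and define $w_R$ likewise. Reduction at $P$ gives $\chi_f(\gamma_P)=(\kappa(\sigma)-1)w_P$. Thus $\gamma_P\gamma_R^{-1}\in\varDelta_n$ satisfies
\[
\chi_f(\gamma_P\gamma_R^{-1})=(\kappa(\sigma)-1)(w_P-w_R).
\]
The class of $w_P-w_R$ in $\Q_p(1)/\Z_p(1)=\mu_{p^\infty}$ is $\pp{f(P)/f(R)}$. By (\ref{chi}) and the same calculation on $X_2$,
\[
\pp{f'(P')/f'(R')}=\pp{f(P)/f(R)}^u.
\]

Now take $P$ above $t=x$ with $\pp{t_1(P)}\neq1$, and put $x_n=t_n(P)$ and $y_n=t_n'(P')$. We obtain (\ref{pair}) by taking $R=P_1$ for $f=t_n$, and $R$ above $t=0$ for $f=1-t_n$.
\end{proof}

Let $\mathfrak S$ be the group of order $6$ generated by $x\mapsto1/x$ and $x\mapsto1-x$. We call $x$ \emph{equianharmonic} if $x^2-x+1=0$. This property is invariant under $\mathfrak S$.

\begin{lemma}\label{reduce}
Theorems \ref{cross} and \ref{curve} follow from Theorem \ref{key} below.
\end{lemma}

\begin{proof}
Permuting the four cusps in Lemma \ref{kummer}, we see that $(gx,gy)$ is a $u$-pair for every $g\in\mathfrak S$. Theorem \ref{key} then gives $\varphi\in\mathcal G$ with $y=\varphi x$, and with $\kappa(\varphi)=u$ if $x$ is not equianharmonic. This proves Theorem \ref{cross}.

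For Theorem \ref{curve}, choose coordinates in which three cusps and their images are $0,1,\infty$. We seek $\varphi\in\mathcal G$ such that $\varphi a=a'$ for all $a\in S_1$. It exists if $|S_1|\le4$. It also exists if the other cusps are the two equianharmonic elements $\omega$ and $1-\omega$, since their images are again equianharmonic. So we assume (ii), and fix $z\in S_1\setminus\{0,1,\infty\}$ which is not equianharmonic. Then $u\in\kappa(\mathcal G)$. After applying an element of $\kappa^{-1}(u)$ to $S_1$, every non-equianharmonic cross-ratio is conjugate \emph{over $K$} to its counterpart in $S_2$. Let $E$ be the field generated over $K$ by the cross-ratios.

Suppose that $E=K$. Then $a'=a$ unless $a$ is equianharmonic and $a'=1-a\ne a$. In that case $a/z\neq a'/z$, so these are also the two equianharmonic elements. Their sum gives $1/z=1$, which is absurd.

Suppose that $E\neq K$. We claim that every cross-ratio is conjugate over $K$ to its counterpart. Otherwise, in suitable coordinates, four cusps $0,1,\infty,\omega$ have the images $0,1,\infty,\omega^{-1}$, where $\omega\in K$ is equianharmonic and $\omega^2\neq1$. Take a cusp $a\notin K$ in these coordinates. The cross-ratios $a$, $a/\omega$ and $(1-a)/(1-\omega)$ lie outside $K$, so they are conjugate over $K$ to their counterparts. This gives $\sigma,\sigma'\in\Gal(E/K)$ with
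\[
\sigma a=\omega^2a,\qquad\sigma'(1-a)=\omega^2(1-a).
\]
The equality $\sigma\sigma'a=\sigma'\sigma a$ reads $(1-\omega^2)^2=0$, a contradiction. The claim follows.

Let $a,b\in S_1\setminus\{0,1,\infty\}$ be distinct. By the claim, each of the five $4$-element subsets of $\{0,1,\infty,a,b\}$ gives an element of $\Gal(E/K)$. Since $[E:K]\le4$, two subsets give the same element $\sigma$. They have three points in common. Hence the map $\sigma c\mapsto c'$ on the five points is induced by a projective transformation, which fixes $0,1,\infty$. So $\sigma a=a'$ and $\sigma b=b'$. Thus the cosets $\{\sigma\mid\sigma a=a'\}$ in the cyclic group $\Gal(E/K)$ meet pairwise. By the Chinese remainder theorem, they have a common element, which gives $\varphi$.

Finally, an isomorphism $(X_1)_\F\simeq(X_2)_\F$ is determined by the induced automorphism of $\F$ and the induced bijection of cusps. If $\alpha$ lies over $\Gal(\F/k)$, this bijection is $\Gal(\F/k)$-equivariant. As $\mathcal G$ is abelian, the isomorphism is then equivariant, and descends to $X_1\simeq X_2$.
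\end{proof}

%------------------------------------------------------------------------------
\section{Proofs of theorems}

By Lemma \ref{reduce}, it remains to prove the following.

\begin{theorem}\label{key}
Suppose that $(gx,gy)$ is a $u$-pair for every $g\in\mathfrak S$. Then $y=\varphi x$ for some $\varphi\in\mathcal G$. If $x$ is not equianharmonic, one can take $\varphi$ with $\kappa(\varphi)=u$.
\end{theorem}

We first compute discrete logarithms. Fix an embedding $\Qb\subset\mathbb C_p$. Let $w\in\F^\times$ have order $M=mp^j$, where $p\nmid m$ and $j\ge1$. Put
\[
Q=\ell^f=|\F_\ell(w)|,\qquad e=(Q-1)/M.
\]
Define $\ind:\F_Q^\times\to\Z/M$ by $t^e=w^{\ind t}$. For a nontrivial additive character $\psi$ of $\F_Q$ and $\xi\in\mu_M\subset\Qb$, consider the Gauss sum
\[
G(\xi)=-\sum_{t\in\F_Q^\times}\psi(t)\,\xi^{\ind t}.
\]
The following congruence is a finite-level form of the relations in \cite{And89} \cite{Col89} \cite{IKY87}. We include a direct proof.

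\begin{lemma}\label{gauss}
In the ring $O=\Z_p[\mu_\ell]$, we have
\[
\ind(1-w)\equiv-\frac1M\sum_{\xi\in\mu_M}\xi\log_pG(\xi)\pmod{p^j}.
\]
\end{lemma}

\begin{proof}
In $R=O[Z]/(Z^M-1)$, put
\[
G=-\sum_t\psi(t)Z^{\ind t},\qquad G^*=-\sum_t\psi(-t)Z^{-\ind t},\qquad N=\sum_{i\bmod M}Z^i.
\]
Then $GN=N$ and $GG^*=Q-eN$. Hence $G$ is a unit and $QG^{-1}=G^*+eN$. The operator $D=Z\,d/dZ$ is a derivation of $R/p^j$, and
\[
(DG)G^*=\sum_{y\neq0}Z^{\ind y}\sum_{s\neq0}\psi(s(y-1))\ind(sy).
\]
Put $b=(DG)(1)$. For $y\neq1$, the substitution $t=s(y-1)$ shows that the inner sum is $\ind(1-y^{-1})-b$. The $e$ elements $y$ with $\ind y=-1$ are the inverses of the roots of $Y^e-w$, so the product of the $1-y^{-1}$ is $1-w$. Moreover $(DG)N=bN$ and $Q\equiv1\pmod{p^j}$. Therefore the coefficient of $Z^{-1}$ in $DG/G\in R/p^j$ is $\ind(1-w)$.

Lift $G$ to an element $\widetilde G$ of $\widetilde R=\varprojlim_iO[Z]/(Z^{Mp^i}-1)$. This is a unit, as the kernel of $\widetilde R\to R$ lies in the radical. The ring $\widetilde R$ is $p$-torsion-free and carries the derivation $D$. Let $\Phi$ be its endomorphism which acts as Frobenius on $O$ and sends $Z$ to $Z^p$. Then $D\Phi=p\Phi D$ and $\widetilde G^p/\Phi\widetilde G\in1+p\widetilde R$. Hence
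\[
L=\frac1p\log\frac{\widetilde G^p}{\Phi\widetilde G}\in\widetilde R,\qquad
DL=\frac{D\widetilde G}{\widetilde G}-\Phi\Big(\frac{D\widetilde G}{\widetilde G}\Big).
\]
Since $p\mid M$, the image of $\Phi$ in $R$ has no term in $Z^{-1}$. So the coefficient of $Z^{-1}$ in the image of $L$ is congruent to $-\ind(1-w)$ modulo $p^j$. This coefficient is $M^{-1}\sum_\xi\xi L(\xi)$. The difference $L(\xi)-\log_pG(\xi)$ depends only on $\xi^p$, and thus contributes nothing to the sum.
\end{proof}

We call $w$ \emph{stable} if $j\ge2$ and $p\nmid e$. In that case, $Y^p-w$ is irreducible over $\F_Q$ and its roots are stable. For fixed $m$, all elements of order $mp^j$ are stable as soon as $p^j$ is at least the $p$-part of $|\F_\ell(\mu_{mp^2})^\times|$.

Fix a valuation $v$ of $\Qb$ with $v(\ell)=1$, and identify its residue field with $\F$. Let $[w]\in\Qb$ be the root of unity of order $M$ which reduces to $w$, and put
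\[
\Theta(w)=\frac1f\sum_{i=0}^{f-1}\frac{[w]^{\ell^i}}{[w]^{\ell^i}-1}.
\]
The identity $\sum_{\eta^p=\eta_0}\eta/(\eta-1)=p\eta_0/(\eta_0-1)$ shows that
\begin{equation}\label{dist}
\Theta(w_1)=\Theta(w)\quad\text{if $w$ is stable and $w_1^p=w$}.
\end{equation}

We use Brumer's theorem in the following form (\cite{Bru67}, \cite{Was} Theorem 5.29): $p$-adic logarithms of algebraic numbers which are linearly independent over $\Q$ are linearly independent over $\Qb$.

\begin{lemma}\label{limit}
There are numbers $c(w)\in\Z_p$, defined for all stable $w$, such that
\[
\pp{1-w}^p=\pp{w}^{pc(w)},
\]
and such that $c(w)=c(w')$ if and only if $\Theta(w)=\Theta(w')$.
\end{lemma}

\begin{proof}
Let $W\subset\Qb^\times$ be the group of numbers which are units outside $\ell$ and whose complex conjugates all have the same absolute value. It contains $\ell$ and the Gauss sums. For $\varepsilon=\sum b_i\otimes\beta_i\in\Qb\otimes_\Z W$ and $\sigma\in\Gal(\Qb/\Q)$, put
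\[
\log_p\varepsilon=\sum b_i\log_p\beta_i,\qquad\varepsilon(\sigma)=\sum b_i\,v(\sigma\beta_i).
\]
An element $\beta\in W$ is a root of unity if $\log_p\beta=0$. By Kronecker's theorem, it is also a root of unity if $v(\sigma\beta)=0$ for all $\sigma$. Hence $\varepsilon$ is determined by the function $\sigma\mapsto\varepsilon(\sigma)$ and, by Brumer's theorem, also by the single number $\log_p\varepsilon$. Put
\[
\varepsilon_w=-\frac1f\sum_{\xi\in\mu_M}\xi\otimes G(\xi),\qquad c(w)=\frac{\log_p\varepsilon_w}{\log_p\ell}.
\]

Stickelberger's theorem (\cite{Was} \S6.2) gives $v(G([w]^{-a}))=\sum_{i=0}^{f-1}\{a\ell^i/M\}$ for every choice of $\psi$, where $\{\ \}$ is the fractional part. For a primitive $M$-th root of unity $\eta$, we have $\sum_{b=0}^{M-1}(b/M)\eta^{-b}=\eta/(1-\eta)$. Thus $\varepsilon_w(1)=\Theta(w)$. Since $v(\sigma G(\xi))=v(G(\sigma\xi))$, it follows that
\begin{equation}\label{type}
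\varepsilon_w(\sigma)=\sigma^{-1}\Theta(w).
\end{equation}
So the equalities $c(w)=c(w')$, $\varepsilon_w=\varepsilon_{w'}$ and $\Theta(w)=\Theta(w')$ are equivalent.

By Lemma \ref{gauss},
\[
\ind(1-w)\equiv e\,c(w)\,\frac{\log_pQ}{Q-1}\pmod{p^j},
\]
and the last fraction lies in $1+p^{j-1}\Z_p$. Therefore $c(w)\equiv e^{-1}\ind(1-w)$ modulo $p^{j-1}O$. By (\ref{dist}), $c(w)$ does not change when $w$ is replaced by a $p^n$-th root, and so $c(w)\in\Z_p$. The first assertion follows from $\pp{1-w}^e=\pp{w}^{\ind(1-w)}$.
\end{proof}

We next examine what $\Theta$ determines. For $x\in\F\setminus\{0,1\}$, let $m=m(x)$ be the prime-to-$p$ part of its order. The cyclic group $C(x)=\Gal(K(x)/K)$ is a subgroup of $(\Z/m)^\times$. Let $d(x)$ be its order and $h(x)$ its index. For a prime $s\mid m$, let $U_s$ be the kernel of $(\Z/m)^\times\to(\Z/(m/s))^\times$. We single out three kinds of elements.
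\begin{itemize}
\item $x$ is \emph{unitary} if $\iota x=x^{-1}$ and $\kappa(\iota)=-1$ for some $\iota\in\mathcal G$. Then $\iota$ restricts to the unique involution in the procyclic group $\Gal(K(x)/\F_\ell)$, and so $d(x)$ is odd.
\item $x$ is \emph{of type A} at $s$ if $s^2\mid m$ and $U_s\subset C(x)$. Then $U_s$ has order $s$. A generator $\sigma$ satisfies $\sigma x=\rho x$, where $\rho$ has order $s$ and is fixed by $\sigma$.
\item $x$ is \emph{of type B} at $s$ if $s$ is odd, $s^2\nmid m$ and $U_s\subset C(x)$. Then $x=a\rho$, where $a$ is fixed by $U_s$, $\rho$ has order $s$, and $U_s$ acts on $\mu_s$ as $(\Z/s)^\times$.
\end{itemize}
We call $x$ \emph{good} if it is of none of these kinds. Each condition is invariant under $x\mapsto1/x$.

\begin{lemma}\label{compare}
Let $(x,y)$ be a $u$-pair.

{\em (i)} If $x$ is not unitary, then $h(x)=h(y)$.

{\em (ii)} If $x$ is good and $d(y)\le d(x)$, there is $\varphi\in\mathcal G$ with $\kappa(\varphi)=u$ and $y=\pm\varphi x$. One can take the plus sign unless $\ell$ is odd and one of $x,y$ has odd order and is conjugate to its square.
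\end{lemma}

\begin{proof}
Put $m=m(x)$ and $m'=m(y)$, and let $n$ be large. Then $x_n$ and $y_n$ are stable, of orders $mp^j$ and $m'p^j$ with the same $j$. By (\ref{pair}) and Lemma \ref{limit}, $c(x_n)\equiv c(y_n)\pmod{p^{j-1}}$. Both sides are independent of $n$, and $j\to\infty$. Hence they are equal. Writing $\theta=\Theta-\frac12$, we obtain
\[
\theta(x_n)=\theta(y_n).
\]

For $M>2$, the numbers $(\eta+1)/(\eta-1)$ are linearly independent over $\Q$ when $\eta$ runs through the primitive $M$-th roots of unity up to inversion. This is the theorem of Chowla and Okada on cotangent values \cite{Oka81}. Now $2\theta(w)$ is the mean of these numbers over the Frobenius orbit of $w$. Suppose that $-1\notin\ell^\Z\subset(\Z/M)^\times$. Then the numbers $\theta(w)$, for the orbits of elements of order $M$ up to inversion, are linearly independent, and $\theta(w^{-1})=-\theta(w)$. In particular, $\theta$ separates these orbits, and $\Q(\theta(w))$ is the fixed field of $\ell^\Z$ in $\Q(\mu_M)$. If instead $-1\in\ell^\Z$, then $\theta(w)=0$.

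If $x$ is not unitary, then $x_n$ is not conjugate to $x_n^{-1}$ for large $n$, by compactness. So $\theta(x_n)\ne0$, and $\ell^\Z$ has the same fixed field $F$ in $\Q(\mu_{mp^j})$ and in $\Q(\mu_{m'p^j})$. For large $j$, the intersection of $\ell^\Z$ with the factor $(\Z/m)^\times$ is $C(x)$. Hence $[F:\Q]$ is $h(x)$ times the index of $\ell^\Z$ in $(\Z/p^j)^\times$. The same holds for $y$, which proves (i).

Put $m_0=\gcd(m,m')$. Since $F\subset\Q(\mu_{m_0p^j})$, the group $C(x)$ contains the kernel of $(\Z/m)^\times\to(\Z/m_0)^\times$. If this kernel is nontrivial, it contains a nontrivial $U_s$. So it is trivial for good $x$, and $\Q(\mu_m)\subset\Q(\mu_{m'})$. By (i) and $d(y)\le d(x)$, these two fields are equal.

If $m=m'$, then $x_n$ and $y_n$ are conjugate. Otherwise one of $m,m'$ is odd and the other is its double, and $p$ and $\ell$ are odd. Say that $m$ is odd; the other case is symmetric. Then $x_n$, $-y_n$ and $y_n^2$ have the same odd order, and
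\[
\theta(x_n)+\theta(-y_n)=\theta(y_n)+\theta(-y_n)=2\theta(y_n^2).
\]
By linear independence, $x_n$, $-y_n$ and $(-y_n)^2$ are conjugate. In particular, $x$ is conjugate to $x^2$. In either case, compactness gives $\varphi$ with $y_n=\pm\varphi x_n$ for all $n$, and (\ref{pair}) shows that $\kappa(\varphi)=u$.
\end{proof}

The next two lemmas supply good elements. We shall use the following observation, in which $s$ is an odd prime, $a,b,c\in\F^\times$, $\rho,\rho'\in\mu_s$ and $\rho\neq1$:
\begin{equation}\label{vdm}
\begin{gathered}
\text{if $a\rho^i+b\rho'^{\,i}=c$ for all $i\in(\Z/s)^\times$,}\\
\text{then $s=3$, $\rho'=\rho^2$ and $a=b=-c$.}
\end{gathered}
\end{equation}
Indeed, the cases $i=1,2$ show that $1,\rho,\rho'$ are distinct. If $s\ge5$, the cases $i=1,2,3$ contradict the nonvanishing of a Vandermonde determinant. For $s=3$, one solves the two equations.

\begin{lemma}\label{good}
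If $x\in\F\setminus\{0,1\}$ is not equianharmonic, then $gx$ is good for some $g\in\mathfrak S$.
\end{lemma}

\begin{proof}
Suppose that no $gx$ is good. The orbit of $x$ consists of three pairs of mutually inverse elements. Any two of these pairs are represented by $z$ and $1-z$ for some $z$ in the orbit, and the third is then represented by $z^*=1-1/z$. All these elements generate the same extension of $K$. Let $C$ be its Galois group.

The elements $z$ and $1-z$ are not both unitary. Otherwise the same involution would invert both, giving $1-1/z=1/(1-z)$, and $z$ would be equianharmonic.

Nor are they both of type A. Suppose that $\sigma z=\rho z$ and $\sigma'(1-z)=\rho'(1-z)$ as in the definition, at primes $s\le s'$. Since $\sigma'$ has prime order $s'$, it fixes $\mu_s$ and $\mu_{s'}$. With $\rho''=\sigma\rho'$, the equality $\sigma\sigma'z=\sigma'\sigma z$ reads
\[
\rho(\rho''-\rho')z=\rho(1-\rho')-(1-\rho'').
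\]
As $\sigma'$ moves $z$, we get $\rho''=\rho'$. Then $(\rho-1)(1-\rho')=0$, which is false.

A unitary element forces $|C|$ to be odd, while an element of type B forces it to be even. By the last two paragraphs, at least one pair is of type B. Hence none is unitary, and at least two are of type B. Write
\[
z=a\rho,\qquad 1-z=b\rho'
\]
accordingly, at primes $s$ and $s'$, with subgroups $U$ and $U'$ of $C$ of orders $s-1$ and $s'-1$. Both contain the involution $\delta$ of $C$. Thus $\delta z=\rho^{-2}z$ and $\delta(1-z)=\rho'^{\,-2}(1-z)$. These equations imply that
\[
z\in\F_\ell(\rho,\rho'),\qquad \delta z^*/z^*=(\rho/\rho')^2.
\]

Suppose that $z^*$ is of type B. Then $\delta z^*/z^*$ has prime order, so $s=s'$ and $U=U'$. Applying $U$ to $a\rho+b\rho'=1$ and using (\ref{vdm}), we find $s=3$ and $z=-\rho$. This is equianharmonic, a contradiction.

Hence $z^*$ is of type A at some prime $s''$, say $\sigma z^*=\zeta z^*$. If $s''=2$, then $\sigma=\delta$ and $\delta z^*/z^*$ has order $2$, which is false. So $s''\ge3$. Since $\sigma$ moves $z$, it moves $\rho$ or $\rho'$. Interchanging $z$ and $1-z$ if necessary, we assume that it moves $\rho$. Then $s''\mid s-1$, and $\sigma\in U$ because $C$ is cyclic. Thus $\sigma$ fixes $z\cdot\delta z=a^2$. As $z=1/(1-z^*)$ and $\delta\zeta=\zeta^{\pm1}$, this gives
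\[
(1-\zeta^iz^*)(1-\zeta^{\pm i}\delta z^*)=a^{-2}\qquad(i\in\Z/s'').
\]
The characters $1,\zeta^i,\zeta^{2i}$ of $\Z/s''$ are distinct, and so are $1,\zeta^i,\zeta^{-i}$. Their linear independence forces $z^*=0$, a contradiction.
\end{proof}

\begin{lemma}\label{square}
Let $\ell$ be odd. If $x\in\F\setminus\{0,1\}$ and $\tau x=x^2$ for some $\tau\in\mathcal G$, then $1-x$ is good.
\end{lemma}

\begin{proof}
Note that $x^2\neq1$. If $1-x$ is unitary, then $\iota x=x/(x-1)$. The equality $\iota\tau x=\tau\iota x$ gives $(x-1)^2=x^2-1$, so $x=1$.

If $1-x$ is of type A at $s$, then $\sigma x=1-\rho+\rho x$. The equality $\sigma\tau x=\tau\sigma x$ gives
\[
(1-\rho+\rho x)^2=1-\tau\rho+(\tau\rho)x^2.
\]
This equation has coefficients fixed by $\sigma$ and a nonzero linear term. Hence $s=2$ and $\rho=-1$, and the equation becomes $2(x-1)^2=0$.

If $1-x=a\rho$ is of type B at $s$, then $1+x=\tau(1-x)/(1-x)=b\rho'$, where $b$ is fixed by $U_s$ and $\rho'\in\mu_s$. By (\ref{vdm}) with $c=2$, we have $s=3$ and $x=1+2\rho$. Then $\tau x=x^2=-3$, so $x\in\F_\ell$. But $U_s$ moves $x$. All three cases are therefore impossible.
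\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By symmetry, we assume that $d(y)\le d(x)$.

Suppose first that some $gx$ is good. Since $\mathfrak S$ commutes with $\mathcal G$, we may assume that $x$ is good. Lemma \ref{compare} gives $y=\pm\varphi x$ with $\kappa(\varphi)=u$, and in particular $d(x)=d(y)$. Suppose that the plus sign cannot be taken. Then $\ell$ is odd. After interchanging $x$ and $y$ if necessary, $x$ has odd order and $\tau x=x^2$ for some $\tau$. By Lemma \ref{square}, we can apply Lemma \ref{compare} to $(1-x,1-y)$. Since $y=-\varphi x$, this gives
\[
1+x=\pm(1-\sigma x)
\]
for some $\sigma\in\mathcal G$. The plus sign means $\sigma x=-x$, which is impossible since $x$ has odd order. The minus sign means $\sigma x=x+2$. Then $\sigma\tau x=\tau\sigma x$ gives $4x+2=0$, so that $x\in\F_\ell$ and $\sigma x=x$. This is also impossible. Hence $y=\varphi x$.

The same argument applies if $d(y)=d(x)$ and some $gy$ is good. By Lemma \ref{good}, in the remaining cases $x$ is equianharmonic and not good, and either $y$ is equianharmonic or $d(y)<d(x)$.

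Suppose that $y$ is equianharmonic and $y\ne x$. Then $\ell\neq3$ and $x\neq-1$. Every element of $\F_\ell\setminus\{0,\pm1\}$ is good, so $x\notin\F_\ell$. Hence $y$ is conjugate to $x$.

Suppose finally that $d(y)<d(x)$. Then $d(x)=2$, $d(y)=1$ and $\ell\neq3$, and $x$ has order $3$ or $6$. We have $p\neq3$ since $\mu_3\not\subset K$, and $p\neq2$ since $\F_{\ell^2}\subset\F_\ell(\mu_{2^\infty})$. So $\pp{x}=1$, and hence $\pp{y}=1$. As $d(x)$ is even, $x$ is not unitary, and Lemma \ref{compare} gives $h(y)=h(x)=1$. Thus $m(y)\le2$ and $y=-1$. The same reasoning for $(1-x,1-y)$ gives $1-y=-1$. This contradicts $\ell\neq3$.
\end{proof}

Theorems \ref{cross} and \ref{curve} now follow from Lemma \ref{reduce}.

%------------------------------------------------------------------------------
\section{Application to finite fields}

For odd $p$ and $\ell\equiv1\pmod p$, it is shown in \cite{IMO13} Proposition 4.1 that, for all large $n$, some $\zeta\in\F$ of order $p^n$ satisfies $\pp{1-\zeta}\neq1$. Lemma \ref{limit} gives a statement for every $\zeta$, with almost the full power of $p$.

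\begin{proposition}
{\em (i)} Let $w$ be stable. Then $c(w)=1/2$ if $w$ is conjugate to $w^{-1}$, and $c(w)$ is transcendental otherwise.

{\em (ii)} For each $a\in\F^\times$, there is an integer $B$ with the following property. If $\zeta\in\F$ has order $p^n$ with $n\ge B$, then the order of $1-a\zeta$ is divisible by $p^{n-B}$.
\end{proposition}

\begin{proof}
If $w$ is conjugate to $w^{-1}$, then $\Theta(w)=1/2$, and (\ref{type}) gives $\varepsilon_w=\frac12\otimes\ell$. Conversely, suppose that $c(w)$ is algebraic. Then $\varepsilon_w=c(w)\otimes\ell$ by Brumer's theorem, and $\Theta(w)$ is rational by (\ref{type}). Since $\theta(w)$ is purely imaginary, it vanishes. By the independence of the cotangent values, $w$ is conjugate to $w^{-1}$. This proves (i).

For large $n$, the element $w=a\zeta$ is stable and $\pp w$ has order $p^n$. By (\ref{dist}), $c(w)$ takes only finitely many values as $n$ and $\zeta$ vary. None of them is zero by (i). Hence (ii) follows from $\pp{1-w}^p=\pp w^{pc(w)}$.
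\end{proof}

%------------------------------------------------------------------------------
\section{Number of exceptional curves}

Let $q=\ell^f$ and $r\ge5$, and consider the curves
\[
X_1=\mathbb P^1_{\F_q}\setminus\{0,1,\infty,a_1,\dots,a_{r-3}\}
\]
with distinct $a_i\in\F_q\setminus\{0,1\}$. For fixed $r$, the number of tuples $(a_i)$ is asymptotic to $q^{r-3}$. We call a tuple \emph{exceptional} if the conclusion of Theorem \ref{curve} fails for some $p\neq\ell$, some $X_2$ and some $\alpha$.

\begin{proposition}\label{almost}
There are at most $(r-4)f^2q^{r-7/2}$ exceptional tuples. In particular, their proportion is $O_r(q^{-1/2}\log^2q)$.
\end{proposition}

\begin{proof}
Let $(a_i)$ be exceptional. Choose the coordinate on $(X_2)_\F$ in which the images of $0,1,\infty$ are $0,1,\infty$. By Theorem \ref{cross}, after applying an element of $\mathcal G$ to $S_2$, we have $a_1'=a_1$. Then $a_i'\neq a_i$ for some $i\ge2$. Again by Theorem \ref{cross}, there are $\sigma,\tau\in\Gal(\F_q/\F_\ell)$ such that
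\[
a_i'=\sigma a_i,\qquad a_1/a_i'=\tau(a_1/a_i).
\]
Here $\tau\neq1$, and $\tau a_1/a_1=\tau a_i/\sigma a_i$. Once $i,\sigma,\tau$ and $a_2,\dots,a_{r-3}$ are given, this determines $a_1$ up to a factor in the fixed field of $\tau$. That field has at most $q^{1/2}$ elements.
\end{proof}

We do not know any exceptional tuple. However, Theorem \ref{cross} alone does not exclude them, and the bound $4$ in the proof of Lemma \ref{reduce} cannot be raised.

\begin{example}\label{pentagon}
Let $x\in\F_{32}$ satisfy $x^5=x^2+1$, and put $z_i=x^{2^i}$ for $i\in\Z/5$. Then $z_{i-1}z_{i+1}=1-z_i$. Up to $\mathfrak S$, the five cross-ratios of $(0,1,\infty,z_0,1-z_1)$ are $z_0,\dots,z_4$. The corresponding cross-ratios of $(0,1,\infty,z_0,1-z_4)$ are obtained by replacing $z_i$ with $z_{-i}$. Thus corresponding cross-ratios are conjugate, but no element of $\mathcal G$ carries the first ordered tuple to the second.
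\end{example}

%------------------------------------------------------------------------------
\end{document}
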